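\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\title[General position by logarithmic interpolation]{Algebraic Stratified General Position by Logarithmic Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interpolation formula built from logarithmic derivatives gives a short, self-contained proof of the theorem of McCrory, Parusi\'nski, and P\u aunescu on semialgebraic, arc-wise analytic, stratified submersive families of self-maps of real or complex projective space.
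\end{abstract}

\maketitle

To intersect two cycles on a singular space, one has to move one of them without disturbing the strata. McCrory \cite{Mc} did this in the piecewise linear category, and Murolo, Trotman, and du Plessis \cite{MTdP} did it for regular stratifications. For algebraic varieties, McCrory, Parusi\'nski, and P\u aunescu \cite{MPP} found a single semialgebraic family of deformations that puts any two semialgebraic subsets in stratified general position. Their proof rests on the theory of arc-wise analytic trivializations of \cite{PP}, in particular on Puiseux's theorem with parameter and on a version of Whitney's interpolation \cite{W} whose weights, for a polynomial with $N$ roots, have degree $2\cdot N!$.

Here we give a simpler proof of their full theorem. The main observation is that if we move the roots of all the derivatives of a polynomial together with its own roots, then the logarithmic derivatives $P'/P$ can serve as weights. Interpolation becomes orthogonal projection onto a line, and the one estimate it requires comes from Taylor's formula. The weights are rational in the coordinates and their conjugates, so analyticity along arcs reduces to Riemann's extension theorem. The Lipschitz bound on the motion of the roots follows, globally, from the Schwarz lemma. We do not need the weights of degree $2\cdot N!$, the stratification of the space of roots by type, or Puiseux's theorem with parameter, and we use no result of \cite{MPP} or \cite{PP}.

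The outline is inherited from earlier work. Induction on projections and discriminants goes back to Zariski and Varchenko \cite{V}; see also Hardt and Sullivan \cite{HS}. Adding one parameter at each step, and keeping the construction homogeneous, are ideas of \cite{MPP}. Comparison with the nearest root and complexification of arcs are used in \cite{PP} and \cite{MPP}. Families closed under differentiation are familiar from Thom's lemma, and they serve in \cite{PP} to obtain Whitney's conditions. Lemma \ref{distortion} is a simple case of an argument of Binyamini and Novikov \cite{BN}. The treatment of the inverse map follows Fukui, Kurdyka, and P\u aunescu \cite{FKP}, and \cite{PP}.

\section{Stratified submersive families}\label{families}

Let $\K=\R$ or $\C$, and let $X$ be $\K^n$ or $\proj^n=\proj^n(\K)$. An \emph{algebraic stratification} of $X$ is given by algebraic subsets
$$
X=X_n\supset X_{n-1}\supset\cdots\supset X_{-1}=\emptyset
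$$
with $\operatorname{Sing}(X_j)\subset X_{j-1}$, and with $\dim X_j=j$ whenever $X_j\ne X_{j-1}$. Its \emph{strata} are the connected components of the sets $X_j\setminus X_{j-1}$. It is \emph{compatible} with a subset of $X$ if that subset is a union of strata.

For $U$ open in $\K^k$ and $\Psi:U\times X\to X$, we write
$$
\Psi_t(x)=\Psi^x(t)=\Psi(t,x),\qquad \Phi(t,x)=(t,\Psi(t,x)).
$$
As in \cite{MPP}, $\Psi$ is a \emph{stratified submersive family of diffeomorphisms} if, for every stratum $S$, it restricts to a $C^1$ map $U\times S\to S$, the maps $\Psi_t:S\to S$ are diffeomorphisms, and the maps $\Psi^x:U\to S$, $x\in S$, are submersions.

By an \emph{arc} we always mean a real analytic map from an open interval. Suppose $\Psi$ is semialgebraic. Then $\Phi$ is an \emph{arc-wise analytic trivialization} of the projection $U\times X\to U$ if the following hold: $\Phi$ is a homeomorphism; for every arc $x(s)$, the map $\Psi(t,x(s))$ is analytic in $(t,s)$ and $\K$-analytic in $t$; the inverse $\Phi^{-1}$ takes arcs to arcs; and $\Phi$ restricts to a real analytic automorphism of $U\times S$ for every stratum $S$.

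\begin{thm}[\cite{MPP}, Theorem 1.1]\label{projective}
Given finitely many algebraic subsets $V_i$ of $\proj^n$, there are an algebraic stratification of $\proj^n$ compatible with all the $V_i$, an open neighborhood $U$ of $0$ in $\K^{n+1}$, and a semialgebraic stratified submersive family of diffeomorphisms $\Psi:U\times\proj^n\to\proj^n$, such that $\Psi_0=\id$ and $\Phi$ is an arc-wise analytic trivialization of the projection $U\times\proj^n\to U$.
\end{thm}

\begin{rem}
The frontier condition comes for free. If $S_1$ and $S_2$ are strata and $x\in S_1\cap\overline{S_2}$, then $S_1\cap\overline{S_2}$ contains $\Psi^x(U)$, a neighborhood of $x$ in $S_1$. So $S_1\cap\overline{S_2}$ is open and closed in $S_1$. The affine version of the theorem follows by including the hyperplane at infinity among the $V_i$. For the deduction of general position and transversality, see \S1 of \cite{MPP}.
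\end{rem}

Besides textbook complex analysis and topology, we use three classical facts. The first is the Tarski--Seidenberg theorem. The second is that a semialgebraic set has finitely many connected components, all semialgebraic \cite{BCR}. The third is Puiseux's theorem for curves: a continuous function $(-\rho,\rho)\to\C$ with semianalytic graph is given, for small $s\ge0$, by a convergent power series in $s^{1/k}$ for some $k$ \cite{L}.

\section{Logarithmic interpolation}

In this section we extend a small displacement of a finite set of roots to a homeomorphism of $\C$. Let $P_1,\dots,P_m\in\C[z]$ be nonconstant polynomials with $P_1=z$. We assume that the list is \emph{closed under differentiation}: each $P_i'$ is either constant or in the list. Let $N$ be the degree of $P_1\cdots P_m$, and let $A$ be its set of roots.

Given a function $\delta:A\to\C$, define vectors $L(z),M(z)\in\C^m$ for $z\notin A$ by
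\begin{equation}\label{LM}
L_i(z)=\frac{P_i'(z)}{P_i(z)}=\sum_{P_i(a)=0}\frac1{z-a},\qquad
M_i(z)=\sum_{P_i(a)=0}\frac{\delta(a)}{z-a}.
\end{equation}
Sums over roots are always taken with multiplicities. For $\eta\in\C$, set
\begin{equation}\label{psi}
\psi(z)=z+\frac{\sum_i M_i(z)\overline{L_i(z)}+\eta\,\overline{L_1(z)}}{\sum_i|L_i(z)|^2}
\quad\text{for } z\notin A,
\end{equation}
and $\psi(a)=a+\delta(a)$ for $a\in A$. The denominator is positive because $L_1=1/z$. When $\eta=0$, the displacement $\psi(z)-z$ is the number $h$ that minimizes the Hermitian norm $\|M(z)-hL(z)\|$.

\begin{prop}\label{interpolation}
Let $\eps=1/(32N^2)$. If $\delta$ is $\eps$-Lipschitz and $|\eta|\le\eps$, then $\psi$ is a bijection of $\C$, and
\begin{equation}\label{bilip}
\tfrac12|z-w|\le|\psi(z)-\psi(w)|\le\tfrac32|z-w|\quad\text{for all } z,w\in\C.
\end{equation}
\end{prop}

\begin{proof}
Fix $z\notin A$, let $a_0$ be a nearest point of $A$, and put $r=|z-a_0|$. Choose $P$ in the list with $P(a_0)=0$. For $0\le k<\deg P$ the quotient $P^{(k+1)}/P^{(k)}$ is a component of $L$. Hence $|P^{(k)}(z)|\le\|L(z)\|^k|P(z)|$ for all $k$, and Taylor's formula at $z$ gives
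$$
|P(z)|=|P(a_0)-P(z)|\le\bigl(e^{r\|L(z)\|}-1\bigr)|P(z)|.
$$
Therefore $r\|L(z)\|\ge\log2>1/2$.

On $\C\setminus A$ we have
$$
\psi-\id=\delta(a_0)+\langle R,W\rangle,\quad\text{where}\quad
R=M-\delta(a_0)L+(\eta,0,\dots,0),\quad W=\frac{L}{\|L\|^2}.
$$
Since $|\delta(a)-\delta(a_0)|\le\eps|a-a_0|\le2\eps|z-a|$ for all $a\in A$, at the point $z$ we get
$$
\|R\|\le3N\eps,\qquad \|R'\|\le\frac{2N\eps}{r},\qquad
\|W\|\le2r,\qquad \|dW\|\le\frac{\|L'\|}{\|L\|^2}\le4N.
$$
For the last bound, note that $\|L'\|\le N/r^2$, and that the differential of the inversion $v\mapsto v/\|v\|^2$ has norm $\|v\|^{-2}$.

Thus $|\langle R,W\rangle|\le6N\eps r$, which shows that $\psi$ is continuous at the points of $A$. Also $\|d(\psi-\id)\|\le4N\eps+12N^2\eps\le1/2$ outside the finite set $A$. So $\psi-\id$ is $\frac12$-Lipschitz on $\C$. This gives \eqref{bilip}, and $\psi$ is onto by the contraction principle.
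\end{proof}

\section{Roots depending on parameters}

Let $F$ be a polynomial in $z$ of degree $N$, with roots $a_1,\dots,a_N$. Its generalized discriminants
$$
\Delta_k=\sum_{|I|=k}\ \prod_{i,j\in I,\ i<j}(a_i-a_j)^2,\qquad k=1,\dots,N,
$$
where $I\subset\{1,\dots,N\}$, are symmetric in the roots. So if the leading coefficient of $F$ is fixed, they are polynomials in the other coefficients. The number of distinct roots is the largest $k$ with $\Delta_k\ne0$. Indeed, if there are exactly $k$ distinct roots, then all terms of $\Delta_l$ vanish for $l>k$, while $\Delta_k$ has nonzero terms and these are all equal.

The next lemma is standard.

\begin{lem}\label{roots}
Let $P_1,\dots,P_m$ be polynomials in $z$ whose coefficients are holomorphic on a complex manifold $T$, the leading ones being nonzero constants. Suppose that the number of distinct roots of $F=P_1\cdots P_m$ is constant on $T$. Then locally on $T$ the distinct roots are holomorphic functions, each with constant multiplicity in each $P_i$. In particular, they form a covering space of $T$.
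\end{lem}

\begin{proof}
Take disjoint closed discs centered at the distinct roots over a point of $T$. Near that point, the number of roots of $P_i$ in each disc, counted with multiplicity, is constant. So each disc contains a root of $F$, and by the hypothesis only one. If $\mu$ is its multiplicity, this root equals $(2\pi i\mu)^{-1}\oint z\,(\partial_zF/F)\,dz$.
\end{proof}

The following lemma will provide the Lipschitz hypothesis of Proposition \ref{interpolation} (\emph{cf.}\ the proof of the monomialization lemma in \cite{BN}). All our polydiscs are open and centered at the origin.

\begin{lem}\label{distortion}
Let $B$ be a polydisc and $E$ a semialgebraic set. Let $f:B\times E\to\C\setminus\{0\}$ be semialgebraic and holomorphic in the first variable, with $f(0,v)=1$ for all $v\in E$. Then $f(t,v)\to1$ as $t\to0$, uniformly in $v$.
\end{lem}

\begin{proof}
By the Tarski--Seidenberg theorem, the sets $\{\tau\in[0,1]\ ;\ f(\tau t,v)\in\R\}$ are described by a bounded number of polynomials in $\tau$ of bounded degree. So they have at most $p$ connected components, with $p$ independent of $t$ and $v$.

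Let $\ell$ be the holomorphic logarithm of $f(\cdot,v)$ with $\ell(0)=0$. The function $\tau\mapsto\im\ell(\tau t)$ starts at $0$ and takes at most $p$ values in $\pi\mathbb Z$. Hence $|\im\ell(t)|<p\pi$, and $u=e^{\ell/(2p)}$ has positive real part. The Schwarz lemma, applied on lines through $0$, gives $|(u-1)/(u+1)|\le\rho$ on $\rho B$ for $0<\rho<1$. Since $f(\cdot,v)=u^{2p}$, the lemma follows.
\end{proof}

\section{Construction of the deformation}

We first prove a homogeneous version of the theorem over $\C$.

\begin{prop}\label{deformation}
Let $\mathcal G$ be a finite set of homogeneous polynomials on $\C^n$. There are $\C^*$-invariant algebraic sets $\C^n=X_n\supset\cdots\supset X_{-1}=\emptyset$, a polydisc $B\subset\C^n$, and a map $\Psi:B\times\C^n\to\C^n$ such that:
\begin{enumerate}
\item
Each $X_j\setminus X_{j-1}$ is empty or a complex submanifold of pure dimension $j$. The zero set of each $g\in\mathcal G$ is a union of strata.
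\item
$\Phi$ is a semialgebraic homeomorphism, $\Psi_0=\id$, and $\Psi_t(\lambda x)=\lambda\Psi_t(x)$ for $\lambda\in\C^*$.
\item
For each stratum $S$, the map $\Psi$ restricts to a real analytic map $B\times S\to S$, and $\Psi^x:B\to S$ is a holomorphic submersion for $x\in S$.
\item
For each arc $x(s)$ defined near $s=0$, the map $\Psi(t,x(s))$ extends holomorphically to a neighborhood of $B\times\{0\}$ in $B\times\C$.
\item
$\Phi^{-1}$ takes arcs to arcs.
\end{enumerate}
If the polynomials in $\mathcal G$ are real, we can arrange that the $X_j$ are invariant under conjugation and that $\Psi(\bar t,\bar x)=\overline{\Psi(t,x)}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Discard the constants from $\mathcal G$, and choose linear coordinates $x=(x',z)\in\C^{n-1}\times\C$, by a real change of variables, so that no $g\in\mathcal G$ vanishes at $(0,1)$. Let $P_1=z$, and let $P_2,\dots,P_m$ be the polynomials $\partial_z^kg$ with $g\in\mathcal G$ and $0\le k<\deg g$. They are homogeneous, their leading coefficients in $z$ are nonzero constants, and for each $x'$ the list $P_i(x',\cdot)$ is closed under differentiation.

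Put $F=P_1\cdots P_m$, $N=\deg F$, $Z=F^{-1}(0)$, and $\pi(x)=x'$. Let $A(x')$ be the set of roots of $F(x',\cdot)$. The generalized discriminants $\Delta_k(x')$ of $F(x',\cdot)$ are homogeneous polynomials on $\C^{n-1}$. Let $X'_j$, $B'$, $\Psi'$ be given by the inductive hypothesis for $\{\Delta_1,\dots,\Delta_N\}$.

\smallskip
\emph{The stratification, and proof of} (1).
On each stratum $S'$ of $\C^{n-1}$ the cardinality of $A(x')$ is constant. By Lemma \ref{roots},
\begin{equation}\label{cover}
\pi:Z\cap\pi^{-1}(S')\to S'
\end{equation}
is a holomorphic covering, and on each of its components every $P_i$ vanishes identically or nowhere. With $X'_n=\C^{n-1}$ and $X'_{-2}=\emptyset$, set
$$
X_j=\bigl(Z\cap\pi^{-1}(X'_j)\bigr)\cup\pi^{-1}(X'_{j-1}).
$$
Then $X_j\setminus X_{j-1}$ is the disjoint union of the $j$-dimensional manifolds
$$
Z\cap\pi^{-1}(X'_j\setminus X'_{j-1})\quad\text{and}\quad \pi^{-1}(X'_{j-1}\setminus X'_{j-2})\setminus Z.
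$$
Both are closed in $X_j\setminus X_{j-1}$, being its intersections with $Z$ and with $\pi^{-1}(X'_{j-1})$. So every stratum is a component of $Z\cap\pi^{-1}(S')$ or of $\pi^{-1}(S')\setminus Z$ for some $S'$, and (1) follows.

\smallskip
\emph{The motion of the roots.}
Let $x=(x',a)\in Z$ with $x'\in S'$. Lifting $\Psi'(\cdot,x'):B'\to S'$ to the covering \eqref{cover}, we get a unique continuous function $b(\cdot,x)$ on $B'$ with
\begin{equation}\label{b}
F\bigl(\Psi'(t',x'),b(t',x)\bigr)=0,\qquad b(0,x)=a.
\end{equation}
It is holomorphic, and $a\mapsto b(t',x',a)$ is a bijection from $A(x')$ onto $A(\Psi'(t',x'))$. By uniqueness, $b(t',\lambda x)=\lambda b(t',x)$ for $\lambda\in\C^*$.

Let $S\subset Z$ be a stratum. By homotopy lifting, $b$ is continuous on $B'\times S$, and so it is real analytic there, like $\Psi'$. Its graph over $B'\times S$ is a connected component of the semialgebraic set
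$$
\{(t',x,w)\in B'\times S\times\C\ ;\ F(\Psi'(t',x'),w)=0\},
$$
since this set is a covering space of $B'\times S$. Hence $b$ is semialgebraic.

Moreover, $b$ is continuous on all of $B'\times Z$. Indeed, if $x_\nu\to x$ in $Z$, the functions $b(\cdot,x_\nu)$ are locally uniformly bounded, and any locally uniform limit of a subsequence satisfies \eqref{b}. By Montel's theorem and uniqueness, $b(\cdot,x_\nu)\to b(\cdot,x)$ locally uniformly.

\smallskip
\emph{The definition of $\Psi$.}
Let $\eps=1/(32N^2)$. Apply Lemma \ref{distortion} to the nonvanishing function
$$
f(t',v)=\frac{b(t',x',a)-b(t',x',c)}{a-c},\qquad v=(x',a,c),\quad a,c\in A(x'),\quad a\ne c.
$$
We get a polydisc $B''$, relatively compact in $B'$, on which $|f-1|\le\eps$ for all $v$. In other words,
$$
\delta(a)=b(t',x',a)-a
$$
is $\eps$-Lipschitz on $A(x')$ for all $t'\in B''$ and all $x'$. Let $B=B''\times\{|\eta|<\eps\}$. For $t=(t',\eta)\in B$, let $\psi(t,x',\cdot)$ be the map \eqref{psi} formed from the polynomials $P_i(x',\cdot)$ and these $\delta$ and $\eta$. Define
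$$
\Psi(t,x)=\bigl(\Psi'(t',x'),\psi(t,x)\bigr).
$$
Here $L=L(x)$ is a rational function of $x$ alone, and $M=M(t',x)$ is holomorphic in $t'$.

If the polynomials in $\mathcal G$ are real, so are the $P_i$ and the $\Delta_k$. We then take $X'_j$ and $\Psi'$ compatible with conjugation. The same compatibility holds for $b$ by uniqueness, and so for $X_j$ and $\Psi$ by their definitions.

\smallskip
\emph{Proof of} (2).
The map $\Psi$ is semialgebraic because $\Psi'$ and $b$ are. For $t=0$ we have $\delta=0$ and $\eta=0$, so $\Psi_0=\id$. Equivariance follows from $L(\lambda x)=\lambda^{-1}L(x)$ and $M(t',\lambda x)=M(t',x)$. By induction and Proposition \ref{interpolation}, $\Phi$ is bijective.

Outside $B\times Z$ the function $\psi$ is continuous, by the continuity of $b$ and of the roots of the $P_i$. Suppose that $(t_\nu,x'_\nu,z_\nu)\to(t,x',a)$ with $a\in A(x')$. Choose $a_\nu\in A(x'_\nu)$ tending to $a$. By \eqref{bilip},
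$$
|\psi(t_\nu,x'_\nu,z_\nu)-b(t'_\nu,x'_\nu,a_\nu)|\le\tfrac32|z_\nu-a_\nu|\to0,
$$
so $\psi(t_\nu,x'_\nu,z_\nu)\to b(t',x',a)=\psi(t,x',a)$. Thus $\Phi$ is continuous, and it is a homeomorphism by invariance of domain.

\smallskip
\emph{Proof of} (3).
The bijection $\psi(t,x',\cdot)$ maps $A(x')$ onto $A(\Psi'(t',x'))$, so $\Psi_t$ preserves $Z$ and its complement. It therefore preserves each $X_j\setminus X_{j-1}$, and since $B$ is connected it preserves each stratum $S$. Let $S'$ be the stratum containing $\pi(S)$.

If $S\subset Z$, then $\Psi=(\Psi',b)$ is a continuous lift of $\Psi'$ through the local biholomorphism $S\to S'$, and (3) follows by induction. Otherwise $S$ is open in $S'\times\C$. Locally on $S'$ the roots in \eqref{LM} are holomorphic functions of $x'$ with constant multiplicities. So $\psi$ is real analytic on $B\times S$ and holomorphic in $t$. The differential of $\Psi^x$ is block triangular. Its diagonal blocks are $\partial\Psi'/\partial t'$, which maps onto the tangent space of $S'$, and
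$$
\partial\psi/\partial\eta=\overline{L_1}/\|L\|^2\ne0.
$$
Hence $\Psi^x$ is a submersion.

\smallskip
\emph{Proof of} (4).
Let $x(s)=(x'(s),z(s))$ be an arc. Extend it holomorphically to a disc $D$ about $0$, which we shrink as needed, and put $D^*=D\setminus\{0\}$. By induction, $\Psi'(t',x'(s))$ extends to a bounded holomorphic map $y(t',s)$ on $B_1\times D$, where $B_1\subset B'$ is a polydisc containing the closure of $B''$. Note that $y(0,s)=x'(s)$ on $D$.

We claim that each $\Delta_k\circ y$ vanishes identically or nowhere on $B''\times D^*$. If it is not identically zero, write it as $s^qu(t',s)$ with $u(\cdot,0)\not\equiv0$. For real $s$, the map $y(\cdot,s)$ takes its values in a single stratum, on which $\Delta_k$ vanishes identically or nowhere. So $u(\cdot,s)$ has no zeros for small real $s\ne0$. By Hurwitz's theorem $u(\cdot,0)$ has no zeros in $B_1$, and the claim follows after shrinking $D$.

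Thus Lemma \ref{roots} applies to the polynomials $P_i(y(t',s),\cdot)$ on $B''\times D^*$. For $s\in D^*$ and $a\in A(x'(s))$, let $\beta(t',s,a)$ be the root of $F(y(t',s),\cdot)$ that is continuous in $t'\in B''$ and equals $a$ at $t'=0$. The function $\beta$ is bounded, and $\beta(t',s,a(s))$ is holomorphic whenever $a(s)$ is a local holomorphic choice of root. For real $s$ we have $\beta(t',s,a)=b(t',x'(s),a)$. There are two cases.

If $F(x(s))\equiv0$, then $\psi(t,x(s))=\beta(t',s,z(s))$ for real $s\ne0$. The right side is bounded and holomorphic on $B''\times D^*$, so it extends to $B''\times D$ by Riemann's theorem.

Otherwise we may assume that $F(x(s))\ne0$ on $D^*$. For real $s\ne0$,
$$
P_i(x(s))\,M_i(t',x(s))=\sum_{P_i(x'(s),a)=0}\bigl(\beta(t',s,a)-a\bigr)\frac{P_i(x(s))}{z(s)-a}.
$$
The right side is single-valued and holomorphic on $B''\times D^*$. It is bounded, since each fraction is a constant times a product of differences between $z(s)$ and roots. So it also extends to $B''\times D$. The other ingredients of \eqref{psi} along the arc are $z(s)$, $\eta$, and the weights $\overline{L_i(x(s))}/\|L(x(s))\|^2$. These weights are quotients of convergent power series in the real variable $s$ alone.

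In both cases, then, $\psi(t,x(s))=s^{-l}H(t,s)$ for small real $s\ne0$, with $l\ge0$ and $H$ holomorphic on $B\times D$. By (2), the left side tends to $\psi(t,x(0))$ as $s\to0$, for every $t$. Hence $s^l$ divides $H$, and $H/s^l$ is the required extension.

\smallskip
\emph{Proof of} (5).
Consider an arc in $B\times\C^n$ near $s=0$, with last coordinate $w(s)$, and let $(t(s),x'(s),z(s))$ be its image under $\Phi^{-1}$. By induction $x'(s)$ is analytic. The function $z(s)$ is continuous. Its graph is semianalytic, being the preimage of the graph of $\psi$ under the analytic map $(s,z)\mapsto(t(s),x'(s),z,w(s))$. So for small $s\ge0$ it is a convergent Puiseux series. Let $p(s)$ be the sum of the terms with integer exponents. By (4),
$$
e(s)=w(s)-\psi(t(s),x'(s),p(s))
$$
is analytic, and by \eqref{bilip}, for small $s$ of either sign,
$$
\tfrac12|z(s)-p(s)|\le|e(s)|\le\tfrac32|z(s)-p(s)|.
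$$
If $e\not\equiv0$, then $z-p$ has finite integer order as $s\to0^+$, although its expansion has no integer exponents. So $e\equiv0$, and $z=p$ on both sides of $0$.
\end{proof}

\subsection{Proof of Theorem \ref{projective}}
Apply Proposition \ref{deformation} on $\C^{n+1}$ to a finite set of homogeneous equations of the $V_i$, with coefficients in $\K$. By (2) each $\Psi_t$ fixes the origin, so $\{0\}$ is a stratum by (3). Since $X_0$ is finite and $\C^*$-invariant, $X_0=\{0\}$. Let $Y_j\subset\proj^n(\C)$ be the projectivization of $X_{j+1}$. By (1), $Y_j$ is a complex $j$-manifold, and hence nonsingular, outside $Y_{j-1}$. So the $Y_j$ define an algebraic stratification, whose strata are the images of the strata of $\C^{n+1}\setminus\{0\}$.

By equivariance, $\Phi$ and $\Phi^{-1}$ descend to mutually inverse semialgebraic homeomorphisms of $B\times\proj^n(\C)$. Properties (3), (4), (5) descend as well, because $\C^{n+1}\setminus\{0\}\to\proj^n(\C)$ is a holomorphic $\C^*$-bundle. If $\K=\C$, we take $U=B$.

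If $\K=\R$, we take $U=B\cap\R^{n+1}$ and restrict to real points. The ideal of $Y_j$ has real generators, and near a real point outside $Y_{j-1}$, some $n-j$ of them define $Y_j$ and have independent differentials. So the real loci of the $Y_j$ define an algebraic stratification of $\proj^n(\R)$. Each real stratum lies in a complex one, which gives compatibility with the $V_i$. For $t\in U$, both $\Psi_t$ and its inverse commute with conjugation. They therefore preserve $\proj^n(\R)$, and they preserve each real stratum because $U$ is connected. The real orbit maps $\Psi^x$ are submersions, since the complexifications of their differentials are surjective. The analyticity statements restrict directly.

Finally, for either field and each stratum $S$, the map $\Phi$ is a real analytic bijection of $U\times S$. By (5), every arc in $U\times S$ is the image of an arc in $U\times S$, so the differential of this bijection is everywhere surjective. By the inverse function theorem it is a real analytic automorphism, and in particular each $\Psi_t$ is a diffeomorphism of $S$.
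\qed

\end{document}
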